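\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Balls minimize the additive kinematic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among all compact sets $K\subset\RR^n$ of a given volume, balls are shown to minimize the expected volume of $K+gL$, where $L$ is any convex body and $g$ is a random rotation. The inequality holds for the geometric mean, and balls are the only minimizers up to null sets. It remains true if $L$ is replaced by its boundary, provided that a single solid copy of $L$ is put back. In particular, the isoperimetric inequality for parallel sets is strengthened to an inequality for unions of spheres. The proof combines a matrix-valued local kinematic identity with optimal transport.
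\end{abstract}

\maketitle

\section{Introduction}

\textit{How small can the Minkowski sum of a set $K\subset\RR^n$ and a randomly rotated convex body $L$ be on average, if only the volume of $K$ is prescribed?} For convex $K$ the answer is classical. The formula of Blaschke and Chern \cite{chern52} states that
\begin{equation}\label{eq:principal}
\int_{SO(n)} \vol(K+gL)\; dg=\sum_{i+j=n}\binom{n}{i}^{-1}\frac{\omega_i\omega_j}{\omega_n}\,\mu_i(K)\mu_j(L),
\end{equation}
where $\mu_i$ is the $i$th intrinsic volume and $\omega_i$ is the volume of the unit ball of $\RR^i$. By the Alexandrov--Fenchel inequality, every $\mu_i(K)$ is at least $\mu_i(K^*)$, where $K^*$ is the centered ball with the same volume as $K$. Therefore
\begin{equation}\label{eq:convexcase}
\int_{SO(n)} \vol(K+gL)\; dg\geq \vol(K^*+L).
\end{equation}

Formula \eqref{eq:principal} has been carried over to the unitary group by Bernig and Fu \cite{bernig_fu11}. Wannerer \cite{wannerer14} showed that local versions, in terms of area measures, exist for all connected compact groups transitive on the sphere, and he determined them in the unitary case. These formulas compute the volume of a sum only for convex sets. For other sets, kinematic formulas compute the integral of the Euler characteristic of $K\cap(z-gL)$, whereas the left-hand side of \eqref{eq:convexcase} measures the positions in which this intersection is nonempty. It is the second quantity that governs hitting probabilities in stochastic geometry \cite{schneider_weil08}, and it is not a valuation on compact sets.

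Sharp inequalities for hitting measures of nonconvex sets have recently been found. Karasev, Petrunin, and Plakhov \cite{kpp26} proved an isoperimetric inequality for the mean area of shadows, that is, for the measure of the lines meeting a set; see also \cite{shadows26}. The corresponding problem for hyperplanes in real projective space is treated by Ibiapina, Gomes, Pio, Belo, and Ferreira \cite{ibiapina26}. In these results the moving object is a flat. In this article it is an arbitrary convex body, or only the boundary of one.

Throughout, $n\geq 2$ and $G\subset SO(n)$ is a closed subgroup, equipped with its Haar probability measure. If $n\geq3$, we assume that $G$ is transitive on the ordered pairs of orthonormal vectors; if $n=2$, we take $G=SO(2)$. Thus $G$ may be $SO(n)$, $G_2\subset SO(7)$, or $\mathrm{Spin}(7)\subset SO(8)$. A convex body is a nonempty, compact, convex set, and $\partial L$ denotes its boundary in $\RR^n$. Our main result is the following.

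\begin{theoremA}
Let $K\subset\RR^n$ be a compact set of positive volume and let $L\subset\RR^n$ be a convex body. Then there exists a point $x\in K$ such that
\begin{equation}\label{eq:thmA}
\int_G \log\vol\big((K+g\,\partial L)\cup(x+gL)\big)\; dg\;\geq\;\log\vol(K^*+L).
\end{equation}
\end{theoremA}

The set on the left-hand side is contained in $K+gL$. It equals $K+gL$ if $K$ is connected, so \eqref{eq:thmA} is an equality for balls. If $K$ is scattered, it may be far smaller than $K+gL$. For this reason Theorem~A has content even when $L$ is the unit ball $B$ and the rotations play no role. In that case it provides a point $x\in K$ with
\begin{equation}\label{eq:hollow}
\vol\big((K+S^{n-1})\cup(x+B)\big)^{1/n}\geq \vol(K)^{1/n}+\vol(B)^{1/n}.
\end{equation}
In other words, the isoperimetric inequality for the parallel set $K+B$ survives if all but one of the balls centered in $K$ are replaced by their boundary spheres. Brunn--Minkowski inequalities for sums of boundaries were obtained under connectedness assumptions by Artstein-Avidan, Falah, and Slomka \cite{afs24}.

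For solid sums we also determine the minimizers.

\begin{theoremB}
For $K$ and $L$ as in Theorem~A,
\begin{equation}\label{eq:thmB}
\int_G\vol(K+gL)\; dg\;\geq\;\exp\int_G\log\vol(K+gL)\; dg\;\geq\;\vol(K^*+L).
\end{equation}
If $L$ is not a point and the second inequality is an equality, then $K$ differs from a ball by a set of measure zero.
\end{theoremB}

For convex $K$ and $G=SO(n)$, the inequality between the outer terms is \eqref{eq:convexcase}. Sharp bounds for geometric and negative means of the projection volumes of convex bodies are due to Milman and Yehudayoff \cite{milman_yehudayoff23}. For nonconvex $K$, the closest earlier result we know of is that of \cite{kpp26}, which is the limiting case of a long segment $L$. Note that the Brunn--Minkowski inequality gives only the lower bound $\vol(K^*+L^*)$, which ignores the shape of $L$.

Let us describe the proof. As in the work of McCann \cite{mccann97} and of Alesker, Dar, and Milman \cite{adm99}, we parametrize $K$ and $gL$ by the gradients of two convex functions $u$ and $v$ on $\RR^n$ and use
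$$\vol(K+gL)\geq\int_{\RR^n}\det(D^2u+D^2v)\; dy.$$
Optimal transport allows us to prescribe $\det D^2u$, but nothing else about $D^2u$. Moreover, if $K$ is not convex, the distributional Hessian of $u$ may have a singular part, so the integral cannot be evaluated by parts. The estimate must therefore be pointwise in $y$, and it must be sharp at every $y$ when $K$ is a ball.

The main idea is to adapt the parametrization of the ball to the body $L$. In Section~\ref{sec:model} we construct a radial convex function $u_0$ whose gradient parametrizes the ball and for which
\begin{equation}\label{eq:introiso}
\EE\,\cof(D^2u_0+D^2v)=\lambda\cof D^2u_0
\end{equation}
with a constant $\lambda$. Here $v$ is randomly rotated and translated, and $\cof$ denotes the cofactor matrix. For a support function, the cofactor matrix of the Hessian encodes the density of the area measure, so \eqref{eq:introiso} may be regarded as a matrix-valued local additive kinematic formula. By symmetry, and because cofactor matrices are divergence free, it reduces to a single algebraic equation. In turn, it forces $D^2u_0$ to minimize the averaged integrand among all matrices with the same determinant. This yields Theorem~A in Section~\ref{sec:proofA}. The random translation produces the point $x$ in \eqref{eq:thmA}, and we use it again in Section~\ref{sec:equality} to settle the case of equality. Section~\ref{sec:examples} contains examples.

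We have not been able to prove Theorems~A and~B for the unitary group, the case that motivated this work. The obstacle is explained at the end of Section~\ref{sec:examples}.

\section{Gradient maps and determinants}\label{sec:prelim}

In this section we recall the facts about convex functions that we need and prove an inequality for matrices.

\subsection{Gradients of convex functions}

A convex function $f\colon\RR^n\to\RR$ is twice differentiable almost everywhere, and $D^2f$ denotes this pointwise Hessian. The distributional Hessian of $f$ is a measure with values in the positive semidefinite matrices, and $D^2f$ is the density of its absolutely continuous part.

The existence statement below is due to Brenier \cite{brenier91} and McCann \cite{mccann95}. For the equation, see \cite[Theorem~4.4]{mccann97}.

\begin{theorem}\label{thm:brenier}
Let $K\subset\RR^n$ be compact and let $\varphi$ be a positive continuous function on $\RR^n$ with $\int\varphi\,dy=\vol(K)$. Then there exists a convex function $u\colon\RR^n\to\RR$ such that $\nabla u$ pushes $\varphi\,dy$ forward to Lebesgue measure on $K$. Almost everywhere, $\nabla u\in K$ and $\det D^2u=\varphi$.
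\end{theorem}

We also use the following form of the area formula \cite[Section~4]{mccann97}.

\begin{lemma}\label{lem:area}
Let $f\colon\RR^n\to\RR$ be convex, with $D^2f$ positive definite almost everywhere. Then $\nabla f$ pushes $\det D^2f\,dy$ forward to the restriction of Lebesgue measure to a measurable set $Y(f)$.
\end{lemma}

In particular, $\vol Y(f)=\int\det D^2f\,dy$. If $\nabla f$ takes values almost everywhere in a closed set, then this set contains $Y(f)$ up to a null set.

For an invertible symmetric matrix $A$ we have $\cof A=(\det A)A^{-1}$. If $f$ is smooth, then the rows of $\cof D^2f$ are divergence free:
\begin{equation}\label{eq:piola}
\sum_{j=1}^n\partial_j(\cof D^2f)_{jk}=0,\qquad k=1,\ldots,n.
\end{equation}

\subsection{An inequality for random matrices}

\begin{lemma}\label{lem:matrix}
Let $D_0$ be a positive definite matrix and let $C$ be a bounded random positive semidefinite matrix. Suppose that $\EE\,C$ is positive definite and that
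$$\EE\,\cof(D_0+C)=\lambda\cof D_0$$
for some number $\lambda$. If $D$ is positive definite and $\det D=\det D_0$, then
$$\EE\left[\det(D_0+C)\,\log\frac{\det(D+C)}{\det(D_0+C)}\right]\geq0,$$
with equality only if $D=D_0$.
\end{lemma}

\begin{proof}
The hypotheses and the conclusion are unchanged if the same congruence $A\mapsto S^TAS$ is applied to $D_0$, $D$, and $C$. We may therefore assume that $D_0=I$ and that $D$ is diagonal, with entries $e^{s_1},\ldots,e^{s_n}$ satisfying $\sum s_i=0$.

For $J\subset[n]=\{1,\ldots,n\}$ put $s(J)=\sum_{i\in J}s_i$, and let $c_J\geq0$ be the principal minor of $C$ obtained by deleting the rows and columns in $J$. In particular, $c_{[n]}=1$. Then
$$\det(D+C)=\sum_Jc_Je^{s(J)},\qquad \det(I+C)=\sum_Jc_J,\qquad \cof(I+C)_{ii}=\sum_{J\ni i}c_J.$$
By Jensen's inequality,
\begin{equation}\label{eq:jensenminors}
\det(I+C)\log\frac{\det(D+C)}{\det(I+C)}\geq\sum_Jc_J\,s(J)=\sum_{i=1}^ns_i\cof(I+C)_{ii}.
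\end{equation}
The expectation of the right-hand side is $\lambda\sum s_i=0$.

If equality holds, then \eqref{eq:jensenminors} is almost surely an equality, so $s(J)$ takes the same value for all $J$ with $c_J>0$. For each $i$, the number $c_{[n]\setminus\{i\}}=C_{ii}$ is positive with positive probability. Comparing $J=[n]\setminus\{i\}$ with $J=[n]$ gives $s_i=0$.
\end{proof}

\section{A matrix-valued kinematic identity}\label{sec:model}

The goal of this section is to construct the function $u_0$ in \eqref{eq:introiso}. We fix a convex body $L$ which is not a point, denote its support function by $h_L$, and put $R=\max_{z\in L}|z|$.

\subsection{Random potentials}

Fix $\varepsilon>0$ and a smooth radial probability density $\eta_\varepsilon$ supported in $\varepsilon B$. Let $\theta=(g,\xi)$, where $g\in G$ is Haar distributed and $\xi$ is an independent standard Gaussian vector in $\RR^n$. From now on, $\EE$ denotes the expectation with respect to $\theta$. We define
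$$v_\theta(y)=(h_{gL}*\eta_\varepsilon)(y-\xi)\qquad\text{and}\qquad C_\theta=D^2v_\theta.$$
The function $v_\theta$ is smooth and convex, and $\nabla v_\theta$ takes values in $gL$. Each of its derivatives of positive order is bounded uniformly in $y$ and $\theta$, so we may differentiate under the expectation. For $h\in G$ we have $v_{(g,\xi)}\circ h^{-1}=v_{(hg,h\xi)}$. Hence the law of $v_\theta$ is $G$-invariant.

Since $|v_\theta(y)-h_{gL}(y-\xi)|\leq R\varepsilon$, convexity implies
\begin{align}
\langle\nabla v_\theta(y),y-\xi\rangle&\geq v_\theta(y)-v_\theta(\xi)\geq h_{gL}(y-\xi)-2R\varepsilon,\label{eq:nearboundary}\\
\langle\nabla v_\theta(y),y\rangle&\geq v_\theta(y)-v_\theta(0)\geq h_{gL}(y)-2R(\varepsilon+|\xi|).\label{eq:growth}
\end{align}
Moreover, $\int_Gh_{gL}(y)\,dg=c|y|$ with $c>0$. Thus $\EE\,v_\theta$ is the convolution of $c|y|$ with a positive function. The distributional Hessian of $|y|$ is $|y|^{-1}(I-\nu\otimes\nu)$, where here and below $\nu=y/|y|$. We conclude that
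\begin{equation}\label{eq:posdef}
\EE\,C_\theta(y)\ \textit{ is positive definite for every } y\in\RR^n.
\end{equation}

\subsection{A local Steiner polynomial}

For $\rho,r>0$ we put
$$W(\rho,r)=\EE\int_{rB}\det\Big(\frac{\rho}{r}I+C_\theta\Big)\; dy=\sum_{k=0}^nw_k(r)\rho^k.$$
If we write $\EE\det(tI+C_\theta(y))=\sum_k e_k(y)t^k$, then each $e_k$ is a smooth, nonnegative, radial function, and
$$w_k(r)=r^{-k}\int_{rB}e_k\; dy.$$
We have $e_n=1$ and, by \eqref{eq:posdef}, $e_{n-1}>0$.

\begin{lemma}\label{lem:W}
For all $\rho,r>0$ the following hold.
\begin{itemize}
\item[(i)] $\displaystyle\partial_\rho W(\rho,r)=\int_{\partial(rB)}\Big\langle\EE\cof\Big(\frac\rho rI+C_\theta\Big)\nu,\nu\Big\rangle$.
\item[(ii)] $w_k'(r)\geq0$ for every $k$, and $w_{n-1}'(r)>0$.
\item[(iii)] $\displaystyle\lim_{r\to\infty}W(\rho,r)=\vol(\rho B+L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=\rho/r$ and $A=tI+C_\theta$. Since $A$ is the Hessian of $f=t|y|^2/2+v_\theta$, identity \eqref{eq:piola} gives $\dv\big((\cof A)y\big)=\tr\cof A=\partial_t\det A$. Hence
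\begin{equation}\label{eq:flux}
\int_{rB}\partial_t\det A\; dy=r\int_{\partial(rB)}\langle(\cof A)\nu,\nu\rangle,
\end{equation}
which proves (i).

Differentiating $W$ with respect to $r$ at fixed $\rho$ and using \eqref{eq:flux}, we obtain
$$\partial_rW=\EE\int_{\partial(rB)}\big(\det A-t\langle(\cof A)\nu,\nu\rangle\big)=\EE\int_{\partial(rB)}\det\big(t(I-\nu\otimes\nu)+C_\theta\big).$$
The last integrand is a polynomial in $t$. In an orthonormal basis containing $\nu$, its coefficients are sums of principal minors of $C_\theta$, and the coefficient of $t^{n-1}$ is $\langle C_\theta\nu,\nu\rangle$. Together with \eqref{eq:posdef} this proves (ii).

Finally, $\int_{rB}\det A\,dy$ is the volume of $\nabla f(rB)\subset\rho B+gL$. Let $z$ be an interior point of $\rho B+gL$. By \eqref{eq:growth}, on $\partial(rB)$ we have
$$\langle\nabla f-z,\nu\rangle\geq\rho+h_{gL}(\nu)-\langle z,\nu\rangle-\frac{2R(\varepsilon+|\xi|)}{r},$$
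which is positive for large $r$. The minimum of $f-\langle z,\cdot\,\rangle$ over $rB$ is then attained in the interior, so $z\in\nabla f(rB)$. Now (iii) follows by dominated convergence.
\end{proof}

\subsection{The potential of the ball}

\begin{proposition}\label{prop:model}
There exist a number $\lambda$ and a smooth radial function $u_0\colon\RR^n\to\RR$ with positive definite Hessian $D_0=D^2u_0$ such that
\begin{equation}\label{eq:iso}
\EE\,\cof(D_0+C_\theta)=\lambda\cof D_0\qquad\text{on }\RR^n.
\end{equation}
Moreover, $\nabla u_0$ is a diffeomorphism onto the interior of $B$, and $\nabla u_0+\nabla v_\theta$ is a diffeomorphism onto the interior of $B+gL$ for every $\theta=(g,\xi)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:W}, each $w_k(r)$ increases to a finite limit $a_k$, with $a_n=\omega_n$ and $a_{n-1}>0$. We define $\lambda$ by
$$n\omega_n\lambda=\sum_{k=1}^nka_k.$$
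Since $n\geq2$, we have $\lambda>1$. Consider the equation $\partial_\rho W(\rho,r)=n\omega_n\lambda\rho^{n-1}$, that is,
\begin{equation}\label{eq:profile}
\sum_{k=1}^nk\,w_k(r)\rho^{k-n}=n\omega_n\lambda.
\end{equation}
As a function of $\rho>0$, the left-hand side has negative derivative and decreases from $\infty$ to $n\omega_n$. Hence \eqref{eq:profile} has a unique solution $\rho(r)$. By Lemma~\ref{lem:W}(ii) we have $\rho'(r)>0$, and the choice of $\lambda$ gives $\rho(r)\to1$ as $r\to\infty$.

Put $t(y)=\rho(|y|)/|y|$. In terms of $t$, equation \eqref{eq:profile} reads
$$\sum_{k=1}^nk\,t^{k-n}\int_0^1e_k(\tau y)\tau^{n-1}\; d\tau=\lambda.$$
By the implicit function theorem, $t$ extends to a smooth positive radial function on $\RR^n$. Let $u_0$ be a radial function with $\nabla u_0(y)=t(y)y$. Its Hessian is $t(0)I$ at the origin and
$$D_0=\rho'\,\nu\otimes\nu+t\,(I-\nu\otimes\nu)$$
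elsewhere, so it is positive definite. Clearly $\nabla u_0$ is a diffeomorphism onto the interior of $B$. The map $\nabla u_0+\nabla v_\theta$ is a diffeomorphism onto an open subset of $B+gL$. Since $\rho(r)\to1$, the argument for Lemma~\ref{lem:W}(iii) shows that it attains every interior point.

It remains to prove that
$$M:=\EE\,\cof(D_0+C_\theta)-\lambda\cof D_0$$
vanishes. This is a smooth field of symmetric matrices. It satisfies $M(hy)=hM(y)h^{-1}$ for $h\in G$, and it is divergence free by \eqref{eq:piola}.

The entry $\langle(\cof A)\nu,\nu\rangle$ depends only on the restriction of the quadratic form $A$ to $\nu^\perp$, where $D_0$ agrees with $tI$. Hence Lemma~\ref{lem:W}(i) and \eqref{eq:profile} yield
$$\int_{\partial(rB)}\langle M\nu,\nu\rangle=\partial_\rho W(\rho(r),r)-n\omega_n\lambda\rho(r)^{n-1}=0.$$
The integrand is constant by equivariance, so $\langle M\nu,\nu\rangle=0$. Next, $\dv(My)=\tr M$ and the flux of $My$ through every centered sphere is zero. Since $\tr M$ is radial, it follows that $\tr M=0$.

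Suppose that $n\geq3$. The stabilizer of $y\neq0$ is transitive on the unit sphere of $\nu^\perp$. Therefore $M\nu$ has no component in $\nu^\perp$, and $M$ is a multiple of the identity on $\nu^\perp$. Together with $\langle M\nu,\nu\rangle=\tr M=0$, this gives $M=0$.

If $n=2$, let $Q$ be the rotation by a right angle. Then $\dv(MQy)=\tr(MQ)=0$. The flux of $MQy$ through centered circles thus vanishes, and so the remaining entry $\langle MQ\nu,\nu\rangle$, which is radial, is zero as well.
\end{proof}

\section{Proof of Theorem~A}\label{sec:proofA}

If $L$ is a point, there is nothing to prove. We assume that it is not, and we rescale $K$ and $L$ simultaneously so that $K^*=B$. We keep the notation of Section~\ref{sec:model} and put $V=\vol(B+L)$.

Since $\int\det D_0\,dy=\vol(B)=\vol(K)$, Theorem~\ref{thm:brenier} provides a convex function $u$ whose gradient pushes $\det D_0\,dy$ forward to Lebesgue measure on $K$. In particular,
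\begin{equation}\label{eq:MA}
\nabla u\in K\qquad\text{and}\qquad\det D^2u=\det D_0\qquad\text{almost everywhere.}
\end{equation}
We define
$$p_\theta=\det(D_0+C_\theta),\qquad q_\theta=\det(D^2u+C_\theta),\qquad Y_\theta=Y(u+v_\theta).$$
Up to a null set, $Y_\theta\subset K+gL$. By Proposition~\ref{prop:model} and Lemma~\ref{lem:area},
\begin{equation}\label{eq:masses}
\int p_\theta\; dy=V\qquad\text{and}\qquad\int q_\theta\; dy=\vol(Y_\theta)\leq\vol(K+gL)\leq\vol(K+RB).
\end{equation}

\begin{proposition}\label{prop:main}
We have
\begin{equation}\label{eq:main}
\EE\log\vol(Y_\theta)\geq\log V.
\end{equation}
If equality holds, then $D^2u=D_0$ almost everywhere.
\end{proposition}

\begin{proof}
Jensen's inequality for the probability density $p_\theta/V$ gives
$$\log\frac{\vol(Y_\theta)}{V}\geq\frac1V\int p_\theta\log\frac{q_\theta}{p_\theta}\; dy.$$
The integrand is at most $q_\theta$, which is integrable in $(y,\theta)$ by \eqref{eq:masses}. We may therefore take expectations and apply Tonelli's theorem to obtain
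$$\EE\log\frac{\vol(Y_\theta)}{V}\geq\frac1V\int\EE\Big[p_\theta\log\frac{q_\theta}{p_\theta}\Big]\; dy.$$
By \eqref{eq:posdef}, \eqref{eq:iso}, and \eqref{eq:MA}, Lemma~\ref{lem:matrix} applies with $D=D^2u(y)$ for almost every $y$. Thus the integrand on the right is nonnegative, and it vanishes only where $D^2u=D_0$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~A]
We now let $\varepsilon\to0$ and indicate the dependence on $\varepsilon$ by a superscript. The law of $\theta$ does not depend on $\varepsilon$. Normalize $u^\varepsilon(0)=0$. By \eqref{eq:MA} these convex functions are uniformly Lipschitz, so along a sequence $\varepsilon\to0$ they converge locally uniformly to a convex function $\bar u$.

Almost surely, $\bar u$ is differentiable at $\xi$. Fix such a $\theta=(g,\xi)$ and put $x(\xi)=\nabla\bar u(\xi)$. By \cite[Theorem~24.5]{rockafellar70}, if $y_\varepsilon\to\xi$, then any subgradients of $u^\varepsilon$ at $y_\varepsilon$ converge to $x(\xi)$. Consequently $x(\xi)\in K$, and there are numbers $\delta_\varepsilon\to0$ such that
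$$|\nabla u^\varepsilon(y)-x(\xi)|\leq\delta_\varepsilon\qquad\text{for almost every $y$ with }|y-\xi|\leq\sqrt\varepsilon.$$
For these $y$, the point $\nabla u^\varepsilon(y)+\nabla v^\varepsilon_\theta(y)$ lies within distance $\delta_\varepsilon$ of $x(\xi)+gL$.

If instead $|y-\xi|>\sqrt\varepsilon$, then \eqref{eq:nearboundary} shows that $\nabla v_\theta^\varepsilon(y)\in gL$ lies within distance $2R\sqrt\varepsilon$ of a supporting hyperplane of $gL$, and hence of $g\,\partial L$. For almost all such $y$, the point $\nabla u^\varepsilon(y)+\nabla v^\varepsilon_\theta(y)$ thus lies within distance $2R\sqrt\varepsilon$ of $K+g\,\partial L$.

We have shown that, up to null sets, the sets $Y_\theta^\varepsilon$ are contained in shrinking neighborhoods of the compact set
$$Z_\theta=(K+g\,\partial L)\cup(x(\xi)+gL).$$
Therefore $\limsup\vol(Y_\theta^\varepsilon)\leq\vol(Z_\theta)$. The volumes are uniformly bounded above by \eqref{eq:masses}, so Fatou's lemma and \eqref{eq:main} give
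$$\EE\log\vol(Z_\theta)\geq\log V.$$
Since $g$ and $\xi$ are independent, there is a value of $\xi$ for which $\int_G\log\vol(Z_{(g,\xi)})\,dg\geq\log V$. The point $x=x(\xi)$ satisfies \eqref{eq:thmA}.
\end{proof}

\section{The case of equality}\label{sec:equality}

The inequalities in Theorem~B follow from Jensen's inequality and Theorem~A. To treat equality we fix $\varepsilon=1$. Proposition~\ref{prop:main} then identifies the pointwise Hessian of $u$, but it does not rule out a singular part, which would correspond to cutting the ball into pieces and pulling them apart. To exclude this we use the random translation $\xi$.

\begin{lemma}\label{lem:m}
The smooth function $m=\EE\,p_\theta-\lambda\det D_0$ is positive and satisfies
$$\nabla m=-\EE\,[\,p_\theta\,\xi\,].$$
Both $m$ and $|\nabla m|$ are integrable over $\RR^n$.
\end{lemma}

\begin{proof}
By \eqref{eq:iso},
\begin{equation}\label{eq:mI}
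\EE\big[\cof(D_0+C_\theta)\,C_\theta\big]=\EE\big[p_\theta I-\cof(D_0+C_\theta)\,D_0\big]=mI.
\end{equation}
The matrix $\cof(D_0+C_\theta)$ is positive definite. Taking the trace and using \eqref{eq:posdef}, we see that $m>0$.

Since $C_\theta$ is a Hessian and depends on $y$ and $\xi$ only through $y-\xi$, identity \eqref{eq:piola} gives
$$\frac{\partial p_\theta}{\partial\xi_i}=-\sum_{j,k}\cof(D_0+C_\theta)_{jk}\,\partial_j(C_\theta)_{ki}=-\sum_j\partial_j\big(\cof(D_0+C_\theta)\,C_\theta\big)_{ji}.$$
Gaussian integration by parts and \eqref{eq:mI} now yield $\EE[p_\theta\xi_i]=\EE[\partial p_\theta/\partial\xi_i]=-\partial_im$. Finally, \eqref{eq:masses} implies $\int m\,dy\leq V$ and $\int|\nabla m|\,dy\leq V\,\EE|\xi|$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~B]
Suppose that $K^*=B$ and $\int_G\log\vol(K+gL)\,dg=\log V$. By \eqref{eq:masses} and Proposition~\ref{prop:main}, we have $D^2u=D_0$ almost everywhere, and almost surely $Y_\theta$ has full measure in $K+gL$. In particular, $q_\theta=p_\theta$ almost everywhere.

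Put $f=u-u_0$. This function is Lipschitz. Its distributional Hessian is the singular part of that of $u$ and is therefore positive semidefinite.

For almost every $\theta$, the map $\nabla u+\nabla v_\theta$ pushes $p_\theta\,dy$ forward to Lebesgue measure on $K+gL$, while $\nabla u_0+\nabla v_\theta$ pushes it forward to Lebesgue measure on $B+gL$. Subtracting the first moments, we obtain
$$\int p_\theta\,\nabla f\; dy=\int_{K+gL}z\; dz-\int_{B+gL}z\; dz.$$
The right-hand side does not depend on $\xi$. We take the inner product with $\xi$ and then the expectation. By Lemma~\ref{lem:m} this gives
$$\int\langle\nabla f,\nabla m\rangle\; dy=0.$$
Let $\chi$ be a smooth, compactly supported function with $0\leq\chi\leq1$ and $\chi=1$ on $B$, and put $\chi_r(y)=\chi(y/r)$. Since $\nabla f$ is bounded and $m$ and $|\nabla m|$ are integrable, the nonnegative measure $\Delta f$ satisfies
$$\int\chi_r\,m\; d(\Delta f)=-\int\chi_r\langle\nabla f,\nabla m\rangle\; dy-\int m\langle\nabla f,\nabla\chi_r\rangle\; dy\longrightarrow0$$
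as $r\to\infty$. Because $m>0$, we conclude that $\Delta f=0$. A positive semidefinite measure with zero trace vanishes, so $f$ is affine. Hence $\nabla u=\nabla u_0+b$ for some $b\in\RR^n$, and Lebesgue measure on $K$ coincides with Lebesgue measure on $B+b$.
\end{proof}

\section{Examples}\label{sec:examples}

In this final section we draw some consequences and discuss the hypotheses.

\begin{example}[Unions of spheres]
Let $K$ be compact with $\vol(K)=\omega_nr^n$. By \eqref{eq:hollow} and scaling, the union of the spheres of radius $t$ centered in $K$ satisfies
\begin{equation}\label{eq:spheres}
\vol(K+tS^{n-1})\geq\omega_n\big((r+t)^n-t^n\big).
\end{equation}
For the ball, the left-hand side equals $\omega_n\big((r+t)^n-(t-r)_+^n\big)$. Using the convexity of $s\mapsto s_+^n$, we deduce
$$\frac{\vol(K+tS^{n-1})}{\vol(K^*+tS^{n-1})}\geq\max\left\{\frac12,\;1-\Big(\frac{t}{r+t}\Big)^n\right\}.$$
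Thus balls minimize the volume of the union of spheres up to a factor $2$, in all dimensions and for all radii. For a fixed ratio $r/t$, the relative error is exponentially small in $n$. We do not know whether balls are exact minimizers. Note also that the solid copy of $L$ cannot be omitted from \eqref{eq:thmA}, as a small ball $K$ shows.
\end{example}

\begin{example}[Boolean models]
Let $Z$ be a stationary, isotropic Boolean model in $\RR^n$ with intensity $\gamma>0$ and convex typical grain $Z_0$. For compact $K$,
$$\mathbb P(Z\cap K=\emptyset)=\exp\big(-\gamma\,\EE\vol(K-Z_0)\big),$$
where the expectation now refers to $Z_0$; see \cite[Section~9.1]{schneider_weil08}. By Theorem~B, among all compact sets of a given positive volume, a ball has the largest probability of missing $Z$. Unless $Z_0$ is almost surely a point, every maximizer is a ball up to a null set.
\end{example}

\begin{example}[Shadows]
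Let $L$ be a segment of length $\ell$ in the direction of a unit vector $e$. Then
$$\vol(K+gL)\leq(\ell+\diam K)\vol_{n-1}\big(K|(ge)^\perp\big),$$
where $K|E$ denotes the orthogonal projection onto $E$. Letting $\ell\to\infty$ in Theorem~B, we obtain
$$\exp\int_{S^{n-1}}\log\vol_{n-1}(K|e^\perp)\; de\geq\omega_{n-1}\Big(\frac{\vol(K)}{\omega_n}\Big)^{(n-1)/n},$$
where $de$ is the uniform probability measure. In particular, this recovers the mean shadow inequality of \cite{kpp26} for compact sets.
\end{example}

\begin{example}[Convexity of $L$ cannot be dropped]
Let $L=\{0,e\}$ with $|e|=1$. Then
$$\vol(K+gL)=2\vol(K)-\vol\big(K\cap(K+ge)\big).$$
Let $K$ consist of two very small balls whose centers are at distance one. The last term is positive for a set of rotations of positive measure, whereas it vanishes identically for $K^*$. Hence \eqref{eq:convexcase} fails for this $L$.
\end{example}

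Let us finally return to the unitary group $U(n/2)\subset SO(n)$, $n\geq4$. Transitivity on orthonormal pairs entered only at the end of the proof of Proposition~\ref{prop:model}; everywhere else transitivity on the sphere suffices. For the unitary group, the stabilizer of $\nu$ splits $\nu^\perp$ into the line spanned by $\sqrt{-1}\,\nu$ and its orthogonal complement. This is the same splitting that gives rise to the two families $B_{k,q}$ and $\Gamma_{k,q}$ of unitary area measures in \cite{wannerer14}. The identities $\langle M\nu,\nu\rangle=\tr M=0$ still hold, but they leave one component of $M$ undetermined, and the profile $\rho$ has already been fixed by \eqref{eq:profile}. Whether Theorems~A and~B hold for the unitary group and every convex body $L$ remains open.

\end{document}
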